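\documentclass{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bN}{\mathbb N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\inv}{inv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Open Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Robinson--Schensted and Web Bases in Arbitrary Rank]{The Robinson--Schensted Correspondence and Web Bases in Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the Kazhdan--Lusztig basis of the symmetric group representation $[n^r]$ with arbitrary bases of $\fsl_r$-webs. For $r=3$, Housley, Russell, and Tymoczko obtained a Robinson--Schensted correspondence for reduced webs from Vogan's generalized $\tau$-invariant, and showed that the two bases are nonetheless different.

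We extend their correspondence to every basis of an irreducible representation that satisfies the two conditions underlying their construction. Our first main result is that some basis of webs satisfies these conditions if and only if $r\le 3$ or $n\le 2$. The same inequalities decide whether some web basis has nonnegative structure constants. We deduce that the Kazhdan--Lusztig basis consists of webs exactly when $\min(r,n)\le 2$, or $r=3$ and $n\le 5$.

Our second main result is that the largest coefficient of a reduced $\fsl_3$-web in the Kazhdan--Lusztig basis is $\kappa^{n^2+O(n^{3/2})}$, where $\kappa>1$ is the growth rate of the number of edge $3$-colorings of the honeycomb.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks how closely a basis of webs can resemble the Kazhdan--Lusztig basis of the representation $[n^r]$ of $S_{rn}$, whose Young diagram has $r$ rows of length $n$.

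Webs are planar graphs that encode $\mathrm{SL}_r$-invariant tensors. The webs with $rn$ boundary vertices span a copy of $[n^r]$, and a \emph{web basis} is any basis chosen from among them. Noncrossing matchings form a web basis for $r=2$, as do Kuperberg's reduced webs for $r=3$ \cite{Kup}. Westbury and Fontaine gave web bases for all $r$ \cite{We,Fon}. Gaetz, Pechenik, Pfannerer, Striker, and Swanson found a rotation-invariant one for $r=4$ \cite{GPPSS}.

The Kazhdan--Lusztig basis comes instead from a left cell in the Hecke algebra \cite{KL}. Its elements are labeled by standard tableaux through the Robinson--Schensted correspondence. These labels can be recovered from the group action by means of Vogan's \emph{generalized $\tau$-invariant} \cite{Vo}. The construction uses two properties of the basis:
\begin{itemize}
\item the $(-1)$-eigenspace of each simple transposition is spanned by basis vectors; and
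\item if $s_i$ negates a basis vector $B$ and an adjacent $s_j$ does not, then exactly one summand of $s_jB$ is negated by $s_j$ and not by $s_i$.
\end{itemize}
We call any basis with these properties a \emph{Vogan basis}. In this language, Housley, Russell, and Tymoczko proved that reduced $\fsl_3$-webs form a Vogan basis, and that the resulting bijection with tableaux is the one defined by Khovanov and Kuperberg \cite[Theorem 8.11]{HRT}. They also showed that reduced webs differ from the Kazhdan--Lusztig basis for $n\ge6$ \cite[Theorem 10.1]{HRT}. They conjectured that the change-of-basis matrix is unitriangular and asked about its entries.

Several other comparisons are known, most of them stated for the dual canonical basis, which agrees with the Kazhdan--Lusztig basis in our setting. It consists of webs when $r=2$ by Frenkel--Khovanov \cite{FK}, and when $n=2$ by Fraser \cite{Fr}. For $r=3$, Khovanov and Kuperberg found the first reduced web that is not dual canonical \cite{KK}, and Robert characterized all such webs in terms of modules over web algebras \cite{Rob}. The change-of-basis matrix for $r=3$ is unitriangular and nonnegative by work of Mackaay, Pan, and Tubbenhauer \cite{MPT}. For $(r,n)=(4,3)$, Banaian et al.\ computed the basis dual to Kuperberg's and found that it matches the basis of \cite{GPPSS} in all but one case \cite{BCG}. In a related direction, some Kazhdan--Lusztig elements of the Hecke algebra are known not to factor into parabolic ones \cite{PSSW}. These results leave open whether a better choice of webs exists when $r\ge4$.

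We begin by showing that every Vogan basis of every irreducible representation has a Robinson--Schensted correspondence, and is triangular with respect to the Kazhdan--Lusztig basis (Theorem \ref{thm:RS}). The problem of extending \cite[Theorem 8.11]{HRT} to higher rank is therefore the problem of finding a Vogan basis of webs.

Our first main result, Theorem \ref{thm:main}, solves this problem: \emph{a Vogan basis of webs exists if and only if $r\le3$ or $n\le2$}. No reducedness or symmetry is assumed of the webs. The same theorem shows that outside this range every web basis has a negative structure constant. In particular, no choice of basis extends the positivity of Kuperberg's reduction rules to $\fsl_4$ (Corollary \ref{cor:positive}). Theorem \ref{thm:KL} then completes the comparison with the Kazhdan--Lusztig basis for all rectangles:
\begin{center}
\smallskip
\begin{tabular}{l|c|c}
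 & some web basis is & the Kazhdan--Lusztig basis\\
 & a Vogan basis & is a web basis\\ \hline
$r=2$ or $n\le2$ & yes & yes\\
$r=3$, $3\le n\le5$ & yes & yes\\
$r=3$, $n\ge6$ & yes & no\\
$r\ge4$, $n\ge3$ & no & no
\end{tabular}
\smallskip
\end{center}
The first three rows are known or follow quickly from the work cited above. The last row is new. To prove it, we show by linear algebra that every Vogan basis contains a vector with one prescribed coefficient nonzero and two others zero. We then use planarity to show that no web has this pattern of coefficients.

Our second main result, Theorem \ref{thm:entries}, measures the inequivalence found in \cite{HRT}. \emph{The largest entry of the change-of-basis matrix for $r=3$ is $\kappa^{n^2+O(n^{3/2})}$}, although the matrix has fewer than $27^n$ rows. Entries of size at least $\kappa^{n^2-O(n\log n)}$ occur for every web basis and every fixed $r\ge3$. The closest quantitative result that we know is due to Goertzen, Lacabanne, Tubbenhauer, and Vaz, who used webs to show that the $\mu$-coefficients in the cell $[n,n,n]$ grow at least exponentially in $n$ \cite{GLTV}. Our argument needs an estimate in the opposite direction: total positivity forces Kazhdan--Lusztig vectors to be much smaller than the largest webs.

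We do not obtain a formula for the individual entries, so part of the question in \cite{HRT} remains.

\begin{question}
Is there a combinatorial rule for the coefficients of a reduced web in the Kazhdan--Lusztig basis? For $r\ge4$, which individual Kazhdan--Lusztig vectors are webs?
\end{question}

\section{\texorpdfstring{Generalized $\tau$-invariants}{Generalized tau-invariants} for Arbitrary Bases}\label{sec:tau}

This section defines Vogan bases and constructs their Robinson--Schensted correspondence. The method, which we use again in Section \ref{sec:vector}, is to build subspaces that are spanned by part of \emph{every} Vogan basis. It is modeled on Berenstein and Kazhdan's theory of perfect bases \cite{BK}. For bases that come from admissible $W$-graphs, stronger rigidity theorems are due to Chmutov and Nguyen \cite{Ch,Ng}.

Let $M$ be the irreducible complex representation of $S_N$ of shape $\lambda$. Put
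\[
\theta_i=1-s_i,\qquad M_i=\ker(1+s_i)=\theta_iM,\qquad M_{i,j}=M_i\cap M_j .
\]
If $|i-j|=1$ then $\theta_i\theta_j\theta_i-\theta_i$ is the signed sum of the six elements of $\langle s_i,s_j\rangle$. Since $\theta_i$ acts on $M_i$ by $2$, it follows that
\begin{equation}\label{eq:inverse}
\theta_i\theta_jF\equiv F \pmod{M_{i,j}}\qquad\text{for all }F\in M_i .
\end{equation}

Given a basis $\cB$ of $M$, call a subspace \emph{based} if it is spanned by a subset of $\cB$. Sums and intersections of based subspaces are based. For $B\in\cB$ let $\tau(B)=\{s_i: s_iB=-B\}$. For $|i-j|=1$ let $D_{i,j}$ be the set of $B\in\cB$ with $s_i\in\tau(B)$ and $s_j\notin\tau(B)$.

\begin{definition}
The basis $\cB$ is a \emph{Vogan basis} if
\begin{enumerate}
\item[(V1)] each $M_i$ is based, and
\item[(V2)] for $|i-j|=1$ and $B\in D_{i,j}$, exactly one element of $D_{j,i}$ has nonzero coefficient in $s_jB$.
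\end{enumerate}
We denote the element in (V2) by $f_{i,j}(B)$.
\end{definition}

Neither condition changes when basis vectors are rescaled. The next lemma is our source of new based subspaces.

\begin{lemma}\label{lem:star}
Let $\cB$ be a Vogan basis and let $|i-j|=1$. The maps $f_{i,j}$ and $f_{j,i}$ are inverse to each other. If $L\subseteq M_i$ is based, then $\theta_jL+M_{i,j}$ is based, and is spanned by $f_{i,j}(L\cap D_{i,j})$ together with $M_{i,j}$.
\end{lemma}

\begin{proof}
Let $B\in D_{i,j}$. Since $\theta_jB\in M_j$, conditions (V1) and (V2) show that $\theta_jB$ is a nonzero multiple of $f_{i,j}(B)$ modulo $M_{i,j}$. This gives the second claim, and together with \eqref{eq:inverse} it gives the first.
\end{proof}

Standard tableaux carry the same structure. Here $s_i\in\tau(T)$ when $i+1$ lies in a lower row of $T$ than $i$. For $T\in D_{i,j}$, the tableau $f_{i,j}(T)$ is whichever of $s_iT$ and $s_jT$ is standard and lies in $D_{j,i}$. Let $Y$ and $Y'$ each be a tableau or a vector in a Vogan basis. They have the same \emph{generalized $\tau$-invariant}, written $\tau_g(Y)=\tau_g(Y')$, if every composite of maps $f_{i,j}$ (including the empty one) that is defined on one of them is defined on the other, and the two images have the same $\tau$.

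We use two known facts. First, $\tau_g$ distinguishes standard tableaux \cite{Vo}, \cite[Theorem 2.11]{HRT}. Second, the Kazhdan--Lusztig basis $\{C_T\}$ of $M$, indexed by the standard tableaux of shape $\lambda$, is a Vogan basis with $\tau_g(C_T)=\tau_g(T)$ \cite[Section 4 and Theorems 5.2 and 5.8]{HRT}.

\begin{definition}
We define \emph{tests} recursively. Each index $m$ is a test, which $Y$ \emph{passes} if $s_m\in\tau(Y)$. If $\phi$ is a test and $|i-j|=1$, then $(i,j,\phi)$ is a test. We say that $Y$ passes it if either $s_i,s_j\in\tau(Y)$, or $Y\in D_{i,j}$ and $f_{i,j}(Y)$ passes $\phi$. Let $\Phi(Y)$ be the set of tests that $Y$ passes. For tableaux, write $T\preceq S$ if $\Phi(T)\subseteq\Phi(S)$.
\end{definition}

By induction on tests, $\tau_g(Y)$ determines $\Phi(Y)$. Conversely, $\Phi(Y)$ determines $\tau(Y)$, and for $Y\in D_{i,j}$ it determines $\Phi(f_{i,j}(Y))=\{\phi:(i,j,\phi)\in\Phi(Y)\}$. Thus $\Phi(Y)=\Phi(Y')$ if and only if $\tau_g(Y)=\tau_g(Y')$. In particular $\preceq$ is a partial order.

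\begin{theorem}[The Robinson--Schensted Correspondence for Vogan Bases]\label{thm:RS}
Let $\cB$ be a Vogan basis of $M$. There is a unique bijection $T\mapsto B_T$ from standard tableaux of shape $\lambda$ to $\cB$ with $\tau_g(B_T)=\tau_g(T)$. Moreover
\[
B_T=\sum_{S\succeq T}a_{T,S}\,C_S\qquad\text{with }a_{T,T}\ne0 .
\]
\end{theorem}

\begin{proof}
Attach a subspace to each test by
\[
L_m=M_m,\qquad L_{(i,j,\phi)}=\theta_i(L_\phi\cap M_j)+M_{i,j}.
\]
These subspaces do not depend on a basis. By Lemma \ref{lem:star} and induction, in any Vogan basis $L_\phi$ is spanned by the basis vectors that pass $\phi$. For a set $\Phi$ of tests, put
\[
M_\Phi=\bigcap_{\phi\in\Phi}L_\phi,\qquad M'_\Phi=\sum_{\phi\notin\Phi}(M_\Phi\cap L_\phi).
\]
These are spanned by the basis vectors with $\Phi(B)\supseteq\Phi$ and with $\Phi(B)\supsetneq\Phi$, respectively. So every Vogan basis has exactly $\dim M_\Phi/M'_\Phi$ vectors with $\Phi(B)=\Phi$. The Kazhdan--Lusztig basis shows that this number is $1$ if $\Phi=\Phi(T)$ for a tableau $T$ of shape $\lambda$, and $0$ otherwise. This gives the bijection. Finally, $B_T$ lies in $M_{\Phi(T)}$ but not in $M'_{\Phi(T)}$, which gives the expansion.
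\end{proof}

\section{\texorpdfstring{The Symmetric Group Action on $\fsl_r$-webs}{The Symmetric Group Action on sl(r)-webs}}\label{sec:webs}

We now place webs and the Kazhdan--Lusztig basis in a common space, with coordinates in which both are nonnegative. We then show that a web basis with nonnegative structure constants is a Vogan basis.

Fix $r\ge2$ and $n\ge1$, and let $N=rn$. Let $\cW_{r,n}$ be the space of $\mathrm{SL}_r$-invariant multilinear forms $F(p_1,\dots,p_N)$ in vectors $p_j\in\bC^r$. With $S_N$ permuting the arguments, $M=\cW_{r,n}$ is the representation $[n^r]$. The \emph{coordinate} of $F$ at a word $w\in\{1,\dots,r\}^N$ is
\[
F(w)=(-1)^{\inv(w)}F(e_{w_1},\dots,e_{w_N}),
\]
where $\inv(w)$ counts the pairs $i<j$ with $w_i>w_j$. Directly from this definition,
\begin{equation}\label{eq:theta}
(\theta_iF)(w)=\begin{cases}F(w)+F(s_iw)&\text{if }w_i\ne w_{i+1},\\ 0&\text{if }w_i=w_{i+1}.\end{cases}
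\end{equation}

We use the description of webs given by Fraser, Lam, and Le \cite{FLL}.

\begin{definition}
An \emph{$\fsl_r$-web} is a finite bipartite graph embedded in a disk, with black and white vertices, together with positive integer edge multiplicities $m(e)$ that sum to $r$ at each interior vertex. Each boundary vertex meets one edge, its \emph{leg}, which has multiplicity one. Unless we say otherwise, there are $N$ boundary vertices, all black, numbered in cyclic order.

A \emph{coloring} assigns to each edge $e$ a set of $m(e)$ colors from $\{1,\dots,r\}$ so that every color appears exactly once at each interior vertex. Its \emph{boundary word} lists the colors of the legs.
\end{definition}

Each web $X$ defines a form $[X]\in\cW_{r,n}$ whose coordinate $[X](w)$ is the number of colorings of $X$ with boundary word $w$ \cite[Lemma 5.4]{FLL}. We also call $[X]$ a web. By \eqref{eq:theta}, the form $\theta_i[X]$ is again a web. To draw it, let legs $i$ and $i+1$ end at a new interior black vertex, and join that vertex by an edge of multiplicity $r-2$ (omitted if $r=2$) to a new white vertex carrying two legs.

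When $r=3$, edges of multiplicity three can be deleted and edges of multiplicity two absorbed into the strands on which they lie. This leaves Kuperberg's trivalent webs. In our coordinates his relations say that a circle equals $3$, a bigon equals twice a strand, and a square equals the sum of its two smoothings. Hence every $\fsl_3$-web is a nonnegative integer combination of \emph{reduced} webs, meaning those without circles, bigons, or squares. The reduced webs form a basis \cite{Kup}.

The \emph{Yamanouchi word} $w_T$ of a tableau $T$ records the row containing each of $1,\dots,N$. The Khovanov--Kuperberg bijection indexes the reduced webs as $W_T$, where $w_T$ is the lexicographically first boundary word of a coloring of $W_T$ \cite{KK}.

Next we recall a formula for the Kazhdan--Lusztig basis. Let $w_0$ be the longest permutation. The \emph{Kazhdan--Lusztig immanants} \cite{RS} of an $N\times N$ matrix $A=(a_{ij})$ are
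\[
\Imm_\sigma(A)=\sum_{\pi\ge\sigma}(-1)^{\ell(\pi)-\ell(\sigma)}P_{w_0\pi,w_0\sigma}(1)\,a_{1,\pi(1)}\cdots a_{N,\pi(N)} .
\]
Let $A(p)$ be obtained from the matrix with columns $p_1,\dots,p_N$ by writing each row $n$ times in succession. For a standard tableau $T$ of shape $[n^r]$, let $\sigma_T$ be the permutation that lists the rows of $T$ from top to bottom, each from right to left. The permutations $\sigma_Tw_0$ form a left cell. Up to signs, its basis is realized in $\cW_{r,n}$ by
\begin{equation}\label{eq:imm}
C_T(p_1,\dots,p_N)=\pm\Imm_{\sigma_T}(A(p)).
\end{equation}
This is also the specialized dual canonical basis, whether $\cW_{r,n}$ is regarded as a space of invariant tensors or as the multilinear part of the coordinate ring of a Grassmannian \cite{FKK,Sk,Rh}.

We fix the signs in \eqref{eq:imm} by requiring $C_T(w_T)=1$. All coordinates of $C_T$ are then values of parabolic Kazhdan--Lusztig polynomials at $1$, so they are nonnegative \cite{FKK,KT}. Our signs alternate with the parity of $\ell(\sigma_T)$, and the edges of a cell graph have positive weights and join permutations of opposite parity. Therefore each $\theta_i$ acts on $\{C_T\}$ by a nonnegative matrix.

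Call a basis \emph{positive} if each $\theta_i$ acts on it by a nonnegative matrix. Up to a sign twist, such bases and the cones they span are studied by Goertzen and Williamson \cite{GW}.

\begin{lemma}\label{lem:posvogan}
Every positive web basis is a Vogan basis.
\end{lemma}

\begin{proof}
Let $B$ be a basis web and let $B'$ be a basis web that occurs in $\theta_iB$. By \eqref{eq:theta} and nonnegativity, $B'(w)=0$ whenever $w_i=w_{i+1}$. So $B'$ vanishes when $p_i=p_{i+1}=e_1$, and by invariance it vanishes whenever $p_i=p_{i+1}$. Thus $B'\in M_i$. Since $M_i=\theta_iM$, this proves (V1).

By \eqref{eq:inverse}, the operators $\theta_j$ and $\theta_i$ induce inverse maps between $M_i/M_{i,j}$ and $M_j/M_{i,j}$. Their matrices in the bases $D_{i,j}$ and $D_{j,i}$ are nonnegative. A nonnegative matrix with a nonnegative inverse has exactly one nonzero entry in each row and column. This proves (V2).
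\end{proof}

\section{Three Vectors and Three Covectors}\label{sec:vector}

Throughout this section $r\ge4$, $n\ge3$, and $\cB$ is a Vogan basis of $M=\cW_{r,n}$. We restrict attention to a six-dimensional subspace and find two hyperplanes in it that must be based. The first step is to iterate Lemma \ref{lem:star} so as to move one argument past a block of $r-1$ others.

\begin{lemma}\label{lem:swap}
Let $I$ be a set of $r$ consecutive positions, and let $E\subseteq M$ be the space of forms that alternate in $I$. Let $\rho$ be the cyclic permutation of $I$ that sends the first position to the last and preserves the order of the others. If $L$ is a based subspace whose elements alternate in the last $r-1$ positions of $I$, then $\rho L+E$ is based. The same holds with ``first'' and ``last'' exchanged.
\end{lemma}

\begin{proof}
The two statements are symmetric, so we prove the first. Shift indices so that $I=\{1,\dots,r\}$ and $\rho=s_{r-1}\cdots s_1$. For $F\in L$ and $1\le k\le r$, put
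\[
F_k=(-1)^{k-1}s_{k-1}\cdots s_1F,\qquad G_k=F_1+\dots+F_k,\qquad G_0=0 .
\]
Each of $s_2,\dots,s_{r-1}$ negates $F$, so the Coxeter relations give $s_jF_k=-F_{s_j(k)}$ for $1\le j<r$. Let $E_k$ be the intersection of the $M_j$ with $1\le j<r$ and $j\ne k$. Then
\[
G_k\in E_k,\qquad G_r\in E,\qquad \theta_kG_k=G_{k-1}+G_{k+1}\qquad(1\le k<r).
\]

Put $L_k=\{G_k:F\in L\}+E$. The subspace $L_1=L+E$ is based. Suppose that $L_k$ is based, where $k\le r-2$. Since $L_k\subseteq M_{k+1}$, Lemma \ref{lem:star} shows that $\theta_kL_k+M_{k,k+1}$ is based. This space equals $L_{k+1}+M_{k,k+1}$, because $M_{k,k+1}$ contains $E$ and each $G_{k-1}$. Intersect it with the based subspace $E_{k+1}$. As $L_{k+1}\subseteq E_{k+1}$ and $E_{k+1}\cap M_{k,k+1}=E$, the intersection is $L_{k+1}$.

By induction $L_{r-1}$ is based. Finally $G_{r-1}=G_r-F_r\equiv\pm\rho F$ modulo $E$, so $L_{r-1}=\rho L+E$.
\end{proof}

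Let $U$ be the space of invariant multilinear forms in three vectors $x,y,z$ and three covectors $\xi,\eta,\zeta$. By the fundamental theorems of invariant theory, $U$ has a basis of six monomials, one for each way to match the vectors with the covectors. We name three of them:
\[
\alpha=\xi(x)\,\eta(y)\,\zeta(z),\qquad
\beta=\xi(y)\,\eta(z)\,\zeta(x),\qquad
\gamma=\xi(z)\,\eta(x)\,\zeta(y).
\]
Write $U_{x\xi}$ for the span of the two monomials that contain the factor $\xi(x)$, and similarly for the other pairs.

Each ordering $o$ of the six symbols gives an embedding of $U$ in $\cW_{r,n}$. Divide the first $3r$ positions into consecutive blocks in the order $o$, with one position for each vector and $r-1$ positions for each covector. A block of arguments $q_1,\dots,q_{r-1}$ stands for the covector $\det(\,\cdot\,,q_1,\dots,q_{r-1})$. Divide the remaining positions into $n-3$ consecutive blocks of size $r$, and multiply by the determinant of each. The image of this embedding consists of all invariant forms that alternate in every block, so it is based by (V1).

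\begin{lemma}\label{lem:vector}
Embed $U$ using the ordering $x\,\xi\,y\,\eta\,z\,\zeta$. Then $\cB$ contains an element of $U$ in which $\gamma$ has nonzero coefficient while $\alpha$ and $\beta$ have coefficient zero.
\end{lemma}

\begin{proof}
Call a subspace of $U$ \emph{$o$-based} if its image under the embedding given by $o$ is based. Suppose that a vector $p$ and a covector $\psi$ are adjacent in $o$, and let $o'$ be obtained by exchanging them. We have two rules.
\begin{enumerate}
\item[(a)] The subspace $U_{p\psi}$ is $o$-based. Indeed, a form alternates in $r$ of its arguments exactly when it is divisible by their determinant. So $U_{p\psi}$ is the intersection of $U$ with the space $E$ for the $r$ positions occupied by $p$ and $\psi$.
\item[(b)] If $K$ is $o$-based, then $K+U_{p\psi}$ is $o'$-based. To see this, apply Lemma \ref{lem:swap} to $K$ and intersect the result with the copy of $U$ given by $o'$.
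\end{enumerate}
In each half of the following table, the first line comes from (a), and each later line comes from the one above it by (b).
\[
\begin{array}{c|l@{\qquad\quad}c|l}
\text{ordering}&\text{based subspace}&\text{ordering}&\text{based subspace}\\ \hline
x\,y\,\xi\,z\,\eta\,\zeta&U_{z\xi}&x\,\xi\,\eta\,y\,\zeta\,z&U_{y\zeta}\\
x\,\xi\,y\,z\,\eta\,\zeta&U_{z\xi}+U_{y\xi}&x\,\xi\,y\,\eta\,\zeta\,z&U_{y\zeta}+U_{y\eta}\\
x\,\xi\,y\,\eta\,z\,\zeta&U_{z\xi}+U_{y\xi}+U_{z\eta}&x\,\xi\,y\,\eta\,z\,\zeta&U_{y\zeta}+U_{y\eta}+U_{z\zeta}
\end{array}
\]
The last subspace on the left is spanned by all the monomials except $\alpha$. The last on the right is spanned by all except $\beta$. Their intersection is based and contains $\gamma$, so one of its basis vectors involves $\gamma$.
\end{proof}

\section{Recoloring Webs}\label{sec:recolor}

In this section we show that the vector found in Lemma \ref{lem:vector} cannot be a web, and we deduce our first main result. We encode colorings by height functions and use the fact that these are closed under maximum and minimum, as in the work of Thurston and Propp on matchings \cite{Th,Pr}. Planarity enters as it does in the game of Hex: two complementary regions of a disk cannot both connect alternating parts of the boundary.

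\begin{lemma}\label{lem:recolor}
Let $r\ge4$, and let $Y$ be an $\fsl_r$-web with six boundary vertices that are alternately black and white. If $Y$ has a coloring with boundary word $123123$, then it has a coloring with boundary word $112233$ or $122331$.
\end{lemma}

\begin{proof}
We leave the colors $5,\dots,r$ in place. After subtracting them from the multiplicities and deleting edges of multiplicity zero, we may assume that $r=4$. A \emph{face} is a component of the complement of $Y$ in the disk.

\smallskip
\emph{Step 1: Height functions.}
Let $D$ be the set of edges that carry color $4$. It contains no leg. Orient the edges of $D$ from black to white, and all other edges from white to black. The \emph{jump} of an integer function on faces across an edge is its value on the left minus its value on the right. Call the function \emph{admissible} if all its jumps are $0$ or $1$.

A \emph{matching} is a set of edges covering each interior vertex exactly once. Each white interior vertex has just one incoming edge, and each black one has just one outgoing edge. Hence $D'$ is a matching if and only if the symmetric difference $D'\triangle D$ has equal indegree and outdegree at every interior vertex. Since the disk is simply connected, this holds if and only if $D'\triangle D$ is the set of edges where an admissible function jumps by $1$. Thus matchings correspond to admissible functions modulo constants. If jumps are instead measured with all edges oriented from white to black, the function for $D'$ has jumps $\mathbf 1_{D'}-\mathbf 1_D$.

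Let $h_1,h_2,h_3$, and $h_4=0$ be the functions for the four color classes, and put $h=h_1+h_2+h_3$. The jump of $h$ across $e$ is $m(e)$ if $e\notin D$, and $4-m(e)$ if $e\in D$. Four admissible functions $g_1,\dots,g_4$ describe a coloring of $Y$ exactly when their sum differs from $h$ by a constant. A leg then has color $c$ exactly when $g_c$ jumps across it.

The legs point alternately into and out of the disk. So the six boundary arcs alternate between \emph{low} arcs, lying to the right of both adjacent legs, and \emph{high} arcs, lying to the left of both. For $c\le3$, the function $h_c$ jumps across two opposite legs. Normalize it to take the values $0$ and $1$ along the boundary. Then $(h_1,h_2,h_3)$ takes the values $100$, $010$, $001$ on the low arcs and $110$, $101$, $011$ on the high arcs. In particular, the six arcs lie in six different faces.

\smallskip
\emph{Step 2: We may assume that $0\le h\le3$.}
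Consider the quadruples of admissible functions that have sum $h$ and agree with $(h_1,h_2,h_3,h_4)$ along the boundary. There are finitely many. Choose one that minimizes the sum over all faces of
\[
(g_1-\tfrac12)^2+(g_2-\tfrac12)^2+(g_3-\tfrac12)^2+g_4^2 .
\]
The maximum and minimum of two admissible functions are admissible. So for $c\le3$ we may replace $(g_c,g_4)$ by either of
\[
\bigl(\max(g_c,g_4),\ \min(g_c,g_4)\bigr),\qquad
\bigl(\min(g_c,g_4+1),\ \max(g_c-1,g_4)\bigr).
\]
Both replacements preserve the sum and the boundary values. The first affects only faces with $g_c<g_4$, and lowers the contribution of each by $g_4-g_c$. The second affects only faces with $g_c>g_4+1$, and lowers the contribution of each by $g_c-g_4-1$. By minimality $0\le g_c-g_4\le1$ everywhere.

The chosen quadruple is again a coloring with boundary word $123123$. If we carry out Step 1 for this coloring, its height functions are $g_c-g_4$. We may therefore assume that $h$ takes values in $\{0,1,2,3\}$.

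\smallskip
\emph{Step 3: Separating one boundary face.}
Call two different faces \emph{adjacent} if they share an edge. An edge of multiplicity four is a connected component of $Y$ and has the same face on both sides. Across any other edge, the jump of $h$ is positive. Consequently, a function $g$ from faces to $\bZ^4$ describes a coloring provided that its coordinate sum is $h$ plus a constant and
\begin{equation}\label{eq:adm}
g(R')-g(R)\in\{0,1\}^4\quad\text{whenever $R,R'$ are adjacent and }h(R)<h(R').
\end{equation}

Call a face \emph{lower} if $h\le1$ and \emph{upper} if $h\ge2$. Low arcs lie in faces with $h=1$, and high arcs lie in faces with $h=2$. A \emph{cluster} is a connected component of the adjacency graph on the lower faces, or of the adjacency graph on the upper faces.

The three low arcs and the three high arcs cannot both belong to single clusters. If they did, we could join two low arcs by a curve that passes only through lower faces and edges between lower faces. We could likewise join the high arc between them to another high arc through upper faces. These would be disjoint curves in the disk with interlaced endpoints, which is impossible.

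\smallskip
\emph{Step 4: The new coloring.}
Suppose first that the low arcs do not all belong to one cluster. Number their faces $R_1,R_2,R_3$ so that the cluster $\Gamma$ of $R_1$ contains neither $R_2$ nor $R_3$. With $e_1,\dots,e_4$ the standard basis of $\bZ^4$, define
\[
g(R)=\begin{cases}
e_4&\text{if }h(R)=3,\\
0&\text{if }h(R)=2,\\
-e_1&\text{if }h(R)=1\text{ and }R\in\Gamma,\\
-e_2&\text{if }R=R_2,\\
-e_3&\text{if }h(R)=1,\ R\notin\Gamma,\text{ and }R\ne R_2,\\
-e_1-e_2&\text{if }h(R)=0\text{ and }R\in\Gamma,\\
-e_2-e_3&\text{if }h(R)=0\text{ and }R\notin\Gamma.
\end{cases}
\]
The coordinate sum is $h-2$. Condition \eqref{eq:adm} is immediate when $R'$ is an upper face. Otherwise $h(R)=0$ and $h(R')=1$, and the two faces are both in $\Gamma$ or both outside it, so the difference is $e_2$ or $e_3$. Thus $g$ is a coloring. It gives color $c$ to the two legs at the ends of the arc in $R_c$.

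If instead the high arcs do not all belong to one cluster, let $R_1,R_2,R_3$ be their faces, numbered in the same way. Use the same formula with $h$ replaced by $3-h$ and $g$ replaced by $-g$. In both cases the legs are colored in three consecutive pairs with three different colors. After permuting the colors, the boundary word is $112233$ or $122331$.
\end{proof}

We can now determine exactly when the construction of \cite{HRT} applies to some basis of webs.

\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item The space $\cW_{r,n}$ has a positive web basis.
\item The space $\cW_{r,n}$ has a web basis that is a Vogan basis.
\item Either $r\le3$ or $n\le2$.
\end{enumerate}
Moreover, if $r\ge4$ and $n\ge3$, then every Vogan basis of $\cW_{r,n}$ contains a vector that is not proportional to any nonnegative combination of webs.
\end{theorem}

\begin{proof}
Assume (3). For $r=3$ the reduced webs form a positive basis, since $\theta_i[X]$ is a web and all webs reduce with nonnegative coefficients. In the other cases the positive basis $\{C_T\}$ consists of webs. This is trivial for $n=1$, and is proved in \cite{FK} for $r=2$ and in \cite[Theorem 1]{Fr} for $n=2$. So (3) implies (1). Lemma \ref{lem:posvogan} shows that (1) implies (2). The final assertion shows that (2) implies (3), and we now prove it.

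Let $B$ be the vector given by Lemma \ref{lem:vector}. Suppose that after rescaling $B=\sum_jc_j[X_j]$, where the $X_j$ are webs and all $c_j>0$. Say that a word $w$ has \emph{type} $a_1\cdots a_6$ if
\begin{itemize}
\item its letters in the positions of $x,y,z$ are $a_1,a_3,a_5$;
\item the blocks for $\xi,\eta,\zeta$ contain every letter except $a_2,a_4,a_6$, respectively; and
\item each block of size $r$ contains every letter.
\end{itemize}
Evaluating at such a word sets $x=e_{a_1}$, $\xi=\pm e_{a_2}^*$, and so on. Hence, for a word of type $112233$, $122331$, or $123123$, the coordinate $B(w)$ is up to sign the coefficient of $\alpha$, $\beta$, or $\gamma$, respectively. It follows that some $X_j$ has a coloring whose boundary word has type $123123$, while no $X_j$ has a coloring of type $112233$ or $122331$.

In this web $X_j$, merge the boundary vertices of each block of size $r$ or $r-1$ into one interior black vertex. For each of the three blocks of size $r-1$, join the new vertex by a leg to a new white boundary vertex. The result is a web $Y$ with six boundary vertices of alternating colors. The colorings of $Y$ with boundary word $a_1\cdots a_6$ are precisely the colorings of $X_j$ of type $a_1\cdots a_6$. This contradicts Lemma \ref{lem:recolor}.
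\end{proof}

\begin{corollary}\label{cor:positive}
Let $r\ge4$ and $n\ge3$. For every web basis of $\cW_{r,n}$, some web has a negative coefficient when expanded in that basis.
\end{corollary}

\begin{proof}
The basis is not positive, so one of the webs $\theta_i[X]$ with $[X]$ in the basis has a negative coefficient.
\end{proof}

\section{Examples}

One small web shows how the argument distinguishes $r=3$ from $r\ge4$. Take a hexagon with vertices $u_1,\dots,u_6$ and attach leg $k$ at $u_k$. Give the edges $u_1u_2$, $u_3u_4$, and $u_5u_6$ multiplicity $r-2$, and give all other edges multiplicity one. A coloring with boundary word $a_1\cdots a_6$ is a choice of colors $c_1,c_2,c_3$ for $u_6u_1$, $u_2u_3$, $u_4u_5$ such that
\[
\{c_1,a_1\}=\{a_2,c_2\},\qquad \{c_2,a_3\}=\{a_4,c_3\},\qquad \{c_3,a_5\}=\{a_6,c_1\}
\]
are equalities of two-element sets. The words $123123$, $112233$, and $122331$ have $1$, $r-3$, and $0$ colorings, respectively.

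\subsection{Three colors}
For $r=3$ the hexagon is reduced, and it has the pattern of coefficients described in Lemma \ref{lem:vector}. Thus Lemma \ref{lem:recolor} is false without a fourth color.

\subsection{Four colors}
For $r=4$ the hexagon is the benzene ring of \cite{GPPSS}. The fourth color produces a coloring with boundary word $112233$. Moving the double edges to the other three sides produces $122331$ instead. So both alternatives in Lemma \ref{lem:recolor} are needed.

\section{When the Kazhdan--Lusztig Basis Consists of Webs}\label{sec:KL}

Theorem \ref{thm:main} and the results of \cite{FK,Fr} settle this question for $r\ne3$. In this section we deduce the remaining case from \cite{KK,MPT}.

We need the following facts about reduced $\fsl_3$-webs with arbitrary boundary signs. They are stated in the quantum setting, where a bigon has value $v+v^{-1}$. Setting $v=1$ recovers our coordinates.
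\begin{enumerate}
\item[(F1)] A reduced web $W$ expands in the tensor basis with coefficients in $\bN[v,v^{-1}]$ and leading coefficient $1$. It is dual canonical if and only if all its other coefficients lie in $v^{-1}\bN[v^{-1}]$ \cite{KK}.
\item[(F2)] Rotations and tensor products of dual canonical invariants are dual canonical \cite[Section 1]{KK}.
\item[(F3)] Every reduced web with at most twelve legs is dual canonical, except for one web with boundary $(++--)^3$ and its rotations \cite[Theorem 1]{KK}.
\item[(F4)] Reduced webs expand unitriangularly in the dual canonical basis, with coefficients in $\bN[v,v^{-1}]$ \cite[Section 5]{MPT}.
\end{enumerate}
By (F1), $W$ is dual canonical if and only if the sum of all its coefficients lies in $1+v^{-1}\bN[v^{-1}]$. Splitting a leg into two by a new trivalent vertex multiplies this sum by $1+v^{-1}$. Placing a tripod beside $W$ multiplies it by $1+2v^{-1}+2v^{-2}+v^{-3}$. (See the formulas in \cite[Sections 3 and 4]{KK}.) So neither operation affects whether a reduced web is dual canonical.

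Let $A_n$ be the matrix that expresses the reduced webs of $\cW_{3,n}$ in the basis $\{C_T\}$. By (F4), its entries are nonnegative integers.

\begin{theorem}\label{thm:KL}
Every Kazhdan--Lusztig vector in $\cW_{r,n}$ is a scalar multiple of a web if and only if $\min(r,n)\le2$, or $r=3$ and $n\le5$.
\end{theorem}

\begin{proof}
The case $\min(r,n)\le2$ was recalled in the proof of Theorem \ref{thm:main}. The case $r\ge4$, $n\ge3$ follows from that theorem, because $\{C_T\}$ is a Vogan basis. Now let $r=3$.

For $n\le4$, (F3) shows that all reduced webs are dual canonical. By (F2) the same holds for disconnected reduced webs with $n=5$. Let $W$ be a connected reduced web with $15$ legs and $V$ interior vertices. By Euler's formula it has $(V-13)/2$ interior faces, each with at least six corners. So the $15$ boundary faces have a total of at most $3V-3(V-13)=39$ corners at interior vertices. Each boundary face has an odd number of such corners, and therefore at least three have exactly one. These give three pairs of adjacent legs that meet at a vertex. The pairs are disjoint, as $W$ is connected and is not a tripod. Removing the three vertices leaves a reduced web with nine legs of one sign and three of the other. It is dual canonical by (F3), and hence so is $W$.

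For $n\ge6$, split the six negative legs of the exceptional web in (F3) and add $n-6$ tripods. The resulting reduced web is not dual canonical. By (F4), its row of $A_n$ has at least two nonzero entries. Suppose that every $C_T$ were a multiple of a web. The multiples would be positive since $C_T(w_T)=1$. Reducing these webs would show that $A_n^{-1}$ is nonnegative. Then $A_n$ would have only one nonzero entry in each row, a contradiction.
\end{proof}

\section{The Size of the Change-of-basis Matrix}\label{sec:entries}

We finish by estimating the entries of $A_n$. For $F\in\cW_{r,n}$ put $\|F\|=\sum_w|F(w)|$. For a web, this is its total number of colorings, which we denote by $Z(X)$. We show that $\log\|C_T\|$ is $O(n\log n)$, while $\log Z(X)$ can have order $n^2$. The change-of-basis matrix must account for the difference.

\begin{lemma}\label{lem:small}
For every standard tableau $T$ of shape $[n^r]$ we have $\|C_T\|\le(2rN)^{rN}$.
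\end{lemma}

\begin{proof}
Rhoades and Skandera proved that $\Imm_\sigma(A)\ge0$ whenever all minors of $A$ are nonnegative \cite{RS}. The inversion formula \cite[Theorem 3.1]{KL} gives
\[
\sum_\sigma P_{e,\sigma}(1)\Imm_\sigma(A)=a_{11}\cdots a_{NN},
\]
and each $P_{e,\sigma}(1)$ is at least $1$. Hence $0\le\Imm_\sigma(A)\le a_{11}\cdots a_{NN}$ for such $A$.

Substitute $p_j=(1,t_j,\dots,t_j^{r-1})$ in $C_T$ to obtain a polynomial $Q(t_1,\dots,t_N)$. It has degree less than $r$ in each variable, and the absolute values of its coefficients sum to $\|C_T\|$. If $0<t_1<\dots<t_N\le1$, then $A(p)$ is a Vandermonde matrix with repeated rows. Its minors are nonnegative and its entries are at most $1$. By \eqref{eq:imm}, $|Q|\le1$ at all such points.

Now recover $Q$ by Lagrange interpolation, using for $t_j$ the $r$ nodes
\[
\frac{(j-1)r+k}{rN},\qquad 1\le k\le r .
\]
We have $|Q|\le1$ at all $r^N$ points of this grid. Each interpolating polynomial is a product of $(r-1)N$ factors of the form $(t_j-a)/(b-a)$, with $0<a\le1$ and $|b-a|\ge1/(rN)$. The absolute values of the coefficients of such a factor sum to at most $2rN$. Therefore $\|C_T\|\le r^N(2rN)^{(r-1)N}\le(2rN)^{rN}$.
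\end{proof}

\begin{definition}
Divide an equilateral triangle of side $n$ into $n^2$ unit triangles. The \emph{honeycomb} $H_n$ is the dual graph, with a leg crossing each of the $3n$ boundary segments. It is a reduced $\fsl_3$-web. Put
\[
\kappa=\inf_{k\ge1}Z(H_k)^{1/k^2}.
\]
\end{definition}

The next lemma, proved by a standard reflection argument, shows that this infimum is a limit. Baxter's Bethe ansatz solution of the model gives the growth rate per vertex as $1.2087\ldots$ \cite{Bax}. We do not use this value.

\begin{lemma}\label{lem:kappa}
We have $\kappa\ge2^{1/9}$ and $\kappa^{n^2}\le Z(H_n)\le27^n\kappa^{n^2}$.
\end{lemma}

\begin{proof}
The inequality $\kappa^{n^2}\le Z(H_n)$ holds by definition. Let $z_n$ be the largest coordinate of $[H_n]$, and fix a boundary word that attains it. Tile a triangle of side $kn$ by $k^2$ triangles of side $n$, and transport the word to every tile by repeated reflection in the sides. Neighboring tiles agree along their common side, so $z_n^{k^2}\le Z(H_{kn})$. Tiling instead by $n^2$ triangles of side $k$ gives $Z(H_{kn})\le Z(H_k)^{n^2}$. As $k$ is arbitrary, $z_n\le\kappa^{n^2}$. There are $27^n$ boundary words, so the upper bound follows.

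Finally, give the same color to the six edges leaving the hexagon of $H_3$. The hexagon can then be colored in two ways. Hence $2\le z_3\le\kappa^9$.
\end{proof}

The next two lemmas say that every web basis contains a web with at least as many colorings as the honeycomb, and that no reduced web has many more.

\begin{lemma}\label{lem:large}
Let $r\ge3$. If an $\fsl_r$-web $X$ has a coloring with boundary word $1^n2^n\cdots r^n$, then $Z(X)\ge\kappa^{\lfloor r/3\rfloor n^2}$.
\end{lemma}

\begin{proof}
First let $r=3$. The word $1^n2^n3^n$ is lexicographically first among its rearrangements, so by the Khovanov--Kuperberg bijection only one reduced web has a coloring with this boundary word. That web is $H_n$, as we see by coloring its edges according to their direction. So $H_n$ occurs in the reduction of $X$, and $Z(X)\ge Z(H_n)$.

For general $r$, the edges that carry the colors $3k-2,3k-1,3k$ form an $\fsl_3$-web to which the first case applies. These $\lfloor r/3\rfloor$ webs can be recolored independently, each within its own three colors.
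\end{proof}

\begin{lemma}\label{lem:upper}
Every reduced web $W$ in $\cW_{3,n}$ satisfies $Z(W)\le\kappa^{n^2+O(n^{3/2})}$, with an absolute implied constant.
\end{lemma}

\begin{proof}
We use Tymoczko's construction of $W$ from an $M$-diagram \cite{Ty}; see also \cite[Section 7]{HRT}. The points $1,\dots,3n$ on a line are partitioned into triples $i<j<k$. Each triple has a semicircular \emph{left arc} directed from $i$ to $j$ and a \emph{right arc} directed from $k$ to $j$. No two left arcs cross, and no two right arcs cross. The web has one vertex for each triple. In addition, each crossing is replaced by two adjacent vertices, one meeting the two incoming strands and one meeting the two outgoing strands.

If two triples have middle points $j<j'$, then the left arc of the first cannot cross the right arc of the second. So any two triples cross at most once, and there are at most $\binom n2$ crossings.

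Put $m=\lceil\sqrt n\,\rceil$, and cut the points into at most $m$ intervals of at most $3m$ points each. Call a crossing \emph{good} if the endpoints of its two arcs lie in four different intervals. At any other crossing, some interval contains an endpoint of each arc. (If it contains both endpoints of one arc, it also contains the endpoint of the other arc that lies between them.) So at most $m(3m)^2=9m^3$ crossings are not good.

A \emph{bundle} is the set of all left arcs, or all right arcs, that join two given distinct intervals. The nonempty bundles of each kind are the edges of an outerplanar graph on the intervals, so there are at most $2m$ of each kind.

Suppose that a bundle of $a$ left arcs and a bundle of $b$ right arcs have a good crossing. Then all $ab$ pairs cross. We claim that along each of these arcs the crossings with the other bundle are consecutive. Indeed, suppose that a left arc crosses one of the $b$ right arcs between two members of the left bundle. It is nested between those members, so its endpoints lie in the union of their two intervals. They cannot lie in just one of these intervals, since the right arc has no endpoint there. So the left arc belongs to the bundle. The same argument applies with left and right exchanged.

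The $ab$ crossings therefore form a grid whose parallel strands have the same direction. The corresponding $2ab$ vertices of $W$ form the graph dual to an $a\times b$ parallelogram in the triangular lattice. Euclid's algorithm cuts this parallelogram into rhombi whose side lengths sum to at most $a+b$, and each rhombus consists of two equilateral triangles. By Lemma \ref{lem:kappa}, this piece of $W$ has at most $27^{2(a+b)}\kappa^{2ab}$ colorings.

Summing over all such pairs of bundles gives $\sum2ab\le n^2$ and $\sum(a+b)\le4mn$. At most $n+18m^3$ vertices lie outside these pieces, and the edges at each can be colored in six ways. Thus
\[
Z(W)\le6^{\,n+18m^3}\,27^{8mn}\,\kappa^{n^2}.
\]
Since $\kappa>1$, this proves the lemma.
\end{proof}

\begin{theorem}\label{thm:entries}
The largest entry of $A_n$ is $\kappa^{n^2+O(n^{3/2})}$. Moreover, for every $r\ge3$, every web basis of $\cW_{r,n}$ contains a web whose expansion in the Kazhdan--Lusztig basis has a coefficient of absolute value at least
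\[
\frac{\kappa^{\lfloor r/3\rfloor n^2}}{r^N(2rN)^{rN}} .
\]
\end{theorem}

\begin{proof}
The word $w=1^n2^n\cdots r^n$ is the Yamanouchi word of a tableau, so some $C_T$ has a nonzero coordinate at $w$. Every web basis therefore contains a web $X$ with $[X](w)\ne0$. Write $[X]=\sum_Ta_TC_T$, a sum of at most $r^N$ terms. By Lemmas \ref{lem:large} and \ref{lem:small},
\[
\kappa^{\lfloor r/3\rfloor n^2}\le\|[X]\|\le r^N(2rN)^{rN}\max_T|a_T| .
\]
This proves the second statement. For $r=3$, it shows that $A_n$ has an entry of size at least $\kappa^{n^2-O(n\log n)}$.

Conversely, let $W$ be a reduced web and write $[W]=\sum_Ta_TC_T$. The numbers $a_T$ and the coordinates of the $C_T$ are nonnegative, and $C_T(w_T)=1$. Hence $a_T\le[W](w_T)\le Z(W)$, and Lemma \ref{lem:upper} gives the upper bound.
\end{proof}

\end{document}
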